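\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Balls into bins via local search:\\ the maximum load for any number of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
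\maketitle

\begin{abstract}
In local search allocation, $m$ balls are placed one after another on the $n$ vertices of a graph. Each ball starts at a uniformly random vertex and moves to less loaded neighbors for as long as it can.
For every $m\ge n$, we determine up to constant factors by how much the maximum load exceeds the average on tori of dimension $d\ge3$. More generally, we do so on all vertex-transitive graphs with bounded degree, bounded volume doubling and diameter at most $\sqrt n/\operatorname{polylog}n$.
On the torus the excess passes through three regimes and saturates at $\Theta((\log n)^{1/d})$. This answers a question of Bringmann, Sauerwald, Stauffer and Sun in the negative.
Without the doubling assumption we show that, for all $m$, every load is within $O(r)$ of the average, where $r$ is the radius of a ball of polylogarithmic volume. The condition on the diameter cannot be relaxed by more than a polylogarithmic factor.
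\newline\newline
\emph{Keywords and phrases.} balls-into-bins, local search, heavily loaded case, vertex-transitive graphs, surface growth.
\end{abstract}

\section{Introduction}

If $m\ge n\log n$ balls are thrown independently into $n$ bins, the fullest bin exceeds the average load by $\Theta(\sqrt{(m/n)\log n})$. The imbalance of this \emph{1-choice process} therefore grows without bound. If each ball instead takes the less loaded of two random bins, the excess is only $\log_2\log n+O(1)$. Azar et al.~\cite{ABKU} proved this for $m=n$, and Berenbrink et al.~\cite{BCSV} proved it for every $m$. The second statement, known as the \emph{heavily loaded case}, shows that the rule keeps a system balanced however long it runs.

When the bins are processors in a network, one would like such a guarantee from a rule that compares neighbors only. One candidate is to let each ball choose between the endpoints of a random edge~\cite{KP,PTW,BF,Ok}. Another is the \emph{local search allocation} of Bogdan et al.~\cite{BoSSS}, which is the subject of this paper. The bins are the vertices of a graph $G=(V,E)$, and each ball is born at a uniformly random vertex. While its current vertex has a neighbor of smaller load, the ball moves to a least loaded neighbor, with ties broken uniformly at random. It is placed where it stops. On lattices, these dynamics were also studied by Evans and Rezakhanlou~\cite{ER} as a model of a growing sandpile.

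For $m=n$ the process is well understood. The maximum load was found for expanders and grids in~\cite{BoSSS}, and for all vertex-transitive graphs of bounded degree by Bringmann, Sauerwald, Stauffer and Sun~\cite{BrSSS}. For larger $m$, they bound the maximum load by $O(m/n+R_2)$, with $R_2$ as defined below. This says little about the excess over $m/n$. The only bound on the excess in~\cite{BrSSS} that does not grow with $m$ is the diameter of $G$, which has order $n^{1/d}$ on the $d$-dimensional torus. Their second open question asks whether the excess is $\Theta(R_2)$ on every vertex-transitive graph once $m=\omega(nR_2)$.

\subsection{Results}

Throughout, $G$ is connected and vertex transitive, with degree $\Delta=O(1)$ and diameter $D$. Let $B_x^r$ be the ball of radius $r$ around $x$, and put
\[
\beta(r)=|B_x^r|,\qquad \rho(M)=\min\{r\ge1:\beta(r)\ge M\}.
\]
We call $G$ \emph{doubling} if $\beta(2r)/\beta(r)$ is bounded by a constant for all $r\ge1$. The radii used in~\cite{BrSSS} are $R_1=\min\{r:r\beta(r)\log r\ge\log n\}$ and $R_2=\min\{r:r\beta(r)\ge\log n\}$. We need a third radius, and a function that passes through all three:
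\[
R_3=\rho(\log n),\qquad
\sR(t)=\min\Big\{r\in\mathbb N:\big(1+r\log(1+r/t)\big)\beta(r)\ge\log n\Big\}.
\]
Indeed, $\sR(t)$ has order $R_1$ for $t=1$, order $R_2$ for $t=R_2$, and order $R_3$ for all $t\ge R_3^2$. We write $X_v^{(m)}$ for the load of $v$ after $m$ balls, and $X_{\max}^{(m)}$ for the maximum load. The constants $p,c,C$ below depend only on $\Delta$ and, where doubling is assumed, on the doubling constant.

\subsubsection*{Maximum load}

Our main result gives the order of the excess for every number of balls.

\begin{thm}[Maximum load for all $m\ge n$]\label{thm:main}
Let $G$ be doubling with $D\le\sqrt n/\log^pn$. For every $m\ge n$,
\[
\frac mn+c\,\sR\Big(\frac mn\Big)\le X_{\max}^{(m)}\le\frac mn+C\,\sR\Big(\frac mn\Big).
\]
The upper bound holds with probability at least $1-n^{-1}$. The lower bound holds with probability $1-o(1)$, uniformly in $m$.
\end{thm}

\begin{cor}[Tori]\label{cor:tori}
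Fix $d\ge3$, let $G$ be the $d$-dimensional torus, and put $t=m/n$. With probability $1-o(1)$, the excess $X_{\max}^{(m)}-m/n$ has order
\[
\begin{cases}
\Big(\dfrac{\log n}{\log(2t^{-d-1}\log n)}\Big)^{1/(d+1)}&\text{if }1\le t\le(\log n)^{1/(d+1)},\\[2mm]
(t\log n)^{1/(d+2)}&\text{if }(\log n)^{1/(d+1)}\le t\le(\log n)^{2/d},\\[1mm]
(\log n)^{1/d}&\text{if }t\ge(\log n)^{2/d}.
\end{cases}
\]
\end{cor}

Here $R_2=\Theta((\log n)^{1/(d+1)})$, so the formula proposed in~\cite{BrSSS} fails for every $m=\omega(nR_2)$. The excess does stop growing, but at the scale $R_3$. A typical bin is much closer to the average.

\begin{thm}[Load of a single bin]\label{thm:single}
Let $G$ be as in Theorem~\ref{thm:main}. For all $m\ge0$, $v\in V$ and integers $\ell\ge C$,
\[
\Pr\big[|X_v^{(m)}-m/n|>\ell\big]\le\exp(-\log^3\ell).
\]
\end{thm}

\subsubsection*{Discrepancy}

The \emph{discrepancy} after $m$ balls is $\max_v|X_v^{(m)}-m/n|$. We bound it with no assumption on doubling or expansion.

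\begin{thm}[Discrepancy on general graphs]\label{thm:general}
Suppose $D\le\sqrt n/\log^pn$. For every $m$, with probability at least $1-2e^{-\log^4n}$, the discrepancy is at most $C\rho(\log^{500}n)$.
\end{thm}

The cover time bound of~\cite[Theorem~1.3]{BrSSS} shows that for some $m$ the discrepancy is $\Omega(R_2)$, and $R_2\ge\rho(\sqrt{\log n})$. So, as a bound valid for all $m$, Theorem~\ref{thm:general} is best possible apart from the constants $C$ and $500$. If $D=O(\log n)$, as for cube-connected cycles, then $\beta$ grows exponentially and both bounds have order $\log\log n$.

Our last result shows that the conclusion of Theorem~\ref{thm:general} fails as soon as $D$ exceeds $\sqrt n$ by a large enough power of $\log n$.

\begin{thm}[Large diameter]\label{thm:converse}
Let $\ell\ge1$ be an integer with $\ell^4\beta(2\ell)\le cD^2/n$. With probability at least $c$, the discrepancy exceeds $\ell$ for some $m\le C\ell^2n^2$.
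\end{thm}

\subsubsection*{Techniques}

We follow the effect of one extra ball. Given the history of the loads, its position evolves by a product of averaging operators. Okechukwu~\cite{Ok} found such a representation for graphical two-choice allocation. He used it to show that the extra ball moves slowly, which gives lower bounds on the imbalance. Lemma~\ref{lem:extra} is its counterpart for local search, and the proof of Theorem~\ref{thm:converse} is in the spirit of his argument.

Upper bounds require the opposite estimate, that the extra ball spreads quickly. The difficulty is that searches can be long, and then the averaging operators degenerate. In Section~\ref{sec:key} we prove a heat kernel bound in the style of Nash~\cite{Nash} that tolerates this. In Section~\ref{sec:disc} it yields Theorems~\ref{thm:single} and~\ref{thm:general}. This linear estimate loses polylogarithmic factors. Section~\ref{sec:max} removes them by a drift inequality for a quadratic potential, which is iterated over level sets as in De Giorgi's method.

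\section{Background and notation}\label{sec:prelim}

We assume that $n$ is large. A quantity is \emph{polylogarithmic} if it is at most $\log^Cn$. No constant in the proofs depends on $p$. Hence, under the hypothesis $D\le\sqrt n/\log^pn$, we may assume that
\[
Q=n/D^2
\]
exceeds every polylogarithmic quantity that we meet. A quantity is \emph{negligible in $k$} if it is $O(k^{-A})$ for each fixed $A$. One unit of \emph{time} consists of $n$ steps, and one ball is allocated per step. By transitivity, $\E X_v^{(m)}=m/n$.

A \emph{profile} is a function $h:V\to\mathbb Z$ that differs by at most one across each edge. Local search maps profiles to profiles. A \emph{label} consists of a birthplace together with an ordering of the neighbors of each vertex. A ball with a given label always moves to the first neighbor of smaller load. Let $\Omega$ be the set of labels, and let $\Omega_x$ be the set of those born at $x$. Let $\nu$ be the uniform measure on $\Omega$ with $\nu(\Omega_x)=1$. Integrals, norms and densities on $\Omega$ refer to $\nu$.

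We write $w(h,\alpha)$ for the vertex where label $\alpha$ lands in the profile $h$, and $h\alpha=h+\one_{w(h,\alpha)}$. Our process is $X^{(j)}=X^{(j-1)}\omega_j$, where the $\omega_j$ are independent uniform labels. They generate a filtration $(\cF_j)$.

The first lemma contains~\cite[Lemmas~2.3, 2.4 and~3.1]{BrSSS}. Its second part is an inequality of Crandall--Tartar type~\cite{CT}.

\begin{lem}[Contraction]\label{lem:contract}
Let $h,h'$ be profiles and $\alpha,\omega$ labels.
\begin{enumerate}
\item[(i)] The function $h-h'$ does not increase along a search in $h$.
\item[(ii)] For every integer $k$, $\sum_V(h'\alpha-h\alpha-k)_+\le\sum_V(h'-h-k)_+$. In particular, $h'\le h$ implies $h'\alpha\le h\alpha$.
\item[(iii)] If $w(h,\alpha)\ne w(h,\omega)$, then $w(h\omega,\alpha)=w(h,\alpha)$ and $h\alpha\omega=h\omega\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Each move of a search lowers $h$ by one and lowers $h'$ by at most one. This gives (i).

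Let $u=h'-h$, $w=w(h,\alpha)$ and $w'=w(h',\alpha)$, and let $x$ be the birthplace of $\alpha$. By (i), $u(w')\le u(x)\le u(w)$. If $u(w')=u(w)$, then $u$ is constant along both searches. Every move of either search then descends in both profiles, so the searches coincide. Thus $u$ either stays the same or passes one unit from $w$ to a vertex $w'$ with $u(w')<u(w)$. This gives (ii).

Finally, $h\omega\alpha\ge h\alpha$ and $h\alpha\omega\ge h\omega$ by (ii), which gives (iii).
\end{proof}

The next lemma is~\cite[Lemma~3.2]{BrSSS}. It is stated there for $h=0$, but its proof uses only Lemma~\ref{lem:contract}(i) and applies to any initial profile.

\begin{lem}[Comparison with 1-choice]\label{lem:major}
Let $h,\mu$ be profiles, and let $X^{(m)}$ start from $h$. Let $\overline X^{(m)}$ be the load vector of the 1-choice process. There is a coupling in which $h+\mu+\overline X^{(m)}$ majorizes $\mu+X^{(m)}$. Hence, for real $k$, the sums $\sum_V(\,\cdot-k)_+$ and $\sum_V(k-\cdot\,)_+$ are stochastically larger for the first vector than for the second.
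\end{lem}

We always have $\beta(r+s)\le\beta(r)\beta(s)$. If $G$ is doubling, then $\beta(s)\le C(s/r)^{d_0}\beta(r)$ for $s\ge r\ge1$ and some constant $d_0$. In that case $R_3\ge\log^cn$. A small diameter gives a bound in the other direction. For tori of dimension at least three it is immediate.

\begin{lem}[Growth]\label{lem:growth}
For integers $1\le r\le s\le D$ we have $\beta(s)\ge c\min\{(s/r)^3\beta(r),\,s^2Q\}$.
\end{lem}
\begin{proof}
Tessera and Tointon~\cite[Corollary~1.16(i), with $d=2$]{TT} prove that there are absolute constants $\eps,k_0,C$ with the following property. If a connected, locally finite vertex-transitive graph has $\beta(k)\le\eps k^3\beta(1)$ for some $k\ge k_0$, then $\beta(k')\le C(k'/k)^2\beta(k)$ for all $k'\ge k$.

Apply this with $k=\lfloor s/r\rfloor$ to the graph that joins the vertices of $G$ at distance at most $r$. If the hypothesis fails, then $\beta(s)\ge c(s/r)^3\beta(r)$. If it holds, then $n\le C(D/s)^2\beta(s)$.
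\end{proof}

Consequently, $\beta(r)\ge cr^3$ whenever $\beta(r)\le cQ$, and
\begin{equation}\label{eq:rho}
\rho(M)^2\le C\big(M^{2/3}+M/Q\big)\ \text{ for }1\le M\le n,\qquad
\rho(M)\le Cr\Big(\frac M{\beta(r)}\Big)^{1/3}\ \text{ for }\beta(r)\le M\le cQ.
\end{equation}

For $\psi:\Omega\to\mathbb R$, $q\in\{1,2\}$ and an edge $xy$, define
\[
\cD_q^{xy}(\psi)=\int_{\Omega_x}\int_{\Omega_y}|\psi(\alpha)-\psi(\alpha')|^q,\qquad \cD_q(\psi)=\sum_{xy\in E}\cD_q^{xy}(\psi).
\]
The following is the argument of Coulhon and Saloff-Coste~\cite{CS}, carried out on $\Omega$.

\begin{lem}[Isoperimetry]\label{lem:iso}
If the support of $\psi$ has measure at most $M\le n/2$, then $\|\psi\|_q^q\le C\rho(2M)^q\cD_q(\psi)$. If $\int\psi=0$, then $\|\psi\|_2^2\le CD^2\cD_2(\psi)$.
\end{lem}
\begin{proof}
On $\Omega_x$, let $\psi_r$ be the average of $\psi$ over the labels born in $B_x^r$. Pick $x\in V$, then $y\in B_x^r$, and then a geodesic from $x$ to $y$, all uniformly. If $y=x$, use a two-step path through a uniform neighbor. By transitivity, each vertex lies on the path with probability at most $Cr/n$. Pick independent uniform labels at the successive vertices of the path. The triangle inequality and Jensen's inequality give $\|\psi-\psi_r\|_q^q\le Cr^q\cD_q(\psi)$.

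For $r=\rho(2M)$, the restriction of $\psi_r$ to the support of $\psi$ has norm at most $\|\psi\|_q/2$. This proves the first claim. For the second, take $r=D$.
\end{proof}

\section{Key technical argument}\label{sec:key}

In this section $X^{(0)}$ may be any profile. The \emph{cell} of step $j$ is
\[
\cC_j=\{\alpha:w(X^{(j-1)},\alpha)=w(X^{(j-1)},\omega_j)\}.
\]
It contains all labels born at the landing vertex, so $\nu(\cC_j)\ge1$. Let $\Pi_j$ be the operator that replaces a function by its average on $\cC_j$ and leaves it unchanged elsewhere. Put $K_{i,j}=\Pi_{i+1}\cdots\Pi_j$, and let $K_{i,j}(\alpha,\alpha')$ be its kernel with respect to $\nu$. This kernel is doubly stochastic.

\begin{lem}[An extra ball]\label{lem:extra}
We have $X^{(0)}\alpha\,\omega_1\cdots\omega_j=X^{(j)}\alpha_j$ for a label $\alpha_j$ whose conditional density, given the trajectory of $X$, is $K_{0,j}(\alpha,\cdot)$.
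\end{lem}
\begin{proof}
Let $\alpha_0=\alpha$. If $\alpha_{j-1}\notin\cC_j$, put $\alpha_j=\alpha_{j-1}$ and use Lemma~\ref{lem:contract}(iii). Otherwise $X^{(j-1)}\alpha_{j-1}=X^{(j)}$, and we put $\alpha_j=\omega_j$. Given the trajectory, the labels $\omega_j$ are independent and uniform on the cells $\cC_j$.
\end{proof}

For a function $F$ of the profile, let $\partial F(h)$ be the function $\alpha\mapsto F(h\alpha)-F(h)$. By Lemma~\ref{lem:extra}, the $i$th increment of the Doob martingale of $Z=F(X^{(m)})$ is $g_i(\omega_i)-\frac1n\int g_i$, where
\begin{equation}\label{eq:doob}
g_i=\E\big[K_{i-1,m-1}\,\partial F(X^{(m-1)})\mid\cF_{i-1}\big].
\end{equation}
Since $K_{i,j}$ contracts every $L^q$ norm,
\begin{equation}\label{eq:var}
\Var Z\le\frac mn\,\E\|\partial F(X^{(m-1)})\|_2^2.
\end{equation}
If moreover $0\le\partial F\le b$ and $\|\partial F(h)\|_2^2\le s$ for all $h$, then the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives
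\begin{equation}\label{eq:mgf}
\E e^{\theta(Z-\E Z)}\le e^{\theta^2sm/n}\qquad(0\le\theta\le1/b).
\end{equation}
To obtain bounds that do not grow with $m$, we show that the kernels spread out.

Fix an integer $\ell\ge1$. A vertex $x$ is \emph{calm} at step $j$ if $|X_y^{(j)}-j/n|\le\ell$ for all $y\in B_x^{5\ell}$. A search from a calm vertex has length at most $2\ell$, and so has every search that ends at the same place. A \emph{round} consists of $3\ell n$ consecutive steps. If $x$ is calm from the beginning to the end of a round, then $x$ receives at least one ball in it, and each vertex of $B_x^{2\ell}$ receives at most $5\ell$. So each label born at $x$ lies in at most
\[
\sn_\ell=5\ell\beta(2\ell)
\]
cells of the round.

\begin{lem}\label{lem:round}
Number the steps of a round $1,2,\dots,3\ell n$. Let $\psi_0,\psi_1,\dots$ be functions on $\Omega$ such that $\psi_j$ is constant on $\cC_j$, and put $\var=\sum_j|\psi_j-\psi_{j-1}|$. If both ends of the edge $xy$ are calm throughout the round, then $\cD_q^{xy}(\psi_0)\le C\int_{\Omega_x\cup\Omega_y}\var^q$.
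\end{lem}
\begin{proof}
At least two balls land on $\{x,y\}$. Hence some ball lands on one end, say $y$, while the other end has larger load. The cell of that step contains $\Omega_y$. It also contains the set $\Omega_x'$ of labels in $\Omega_x$ that rank $y$ first at $x$, and $\nu(\Omega_x')=1/\Delta$. Another cell of the round contains $\Omega_x$. Therefore
\[
|\psi_0(\alpha)-\psi_0(\alpha')|\le\var(\alpha)+\var(\alpha'')+\var(\alpha')\qquad(\alpha\in\Omega_x,\ \alpha''\in\Omega_x',\ \alpha'\in\Omega_y).
\]
Raise this to the power $q$ and average.
\end{proof}

Fix a label $\alpha$ and let $\phi_j=K_{0,j}(\alpha,\cdot)$, so that $\phi_j=\Pi_j\phi_{j-1}$. We say that $\phi$ is \emph{calm up to step $j$} if every vertex within distance one of a birthplace in the supports of $\phi_0,\dots,\phi_j$ is calm at steps $0,\dots,j$. Part (a) of the next result is the key estimate. Its point is that it does not involve the volume $\beta(2\ell)$.

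\begin{pro}[Spreading]\label{pro:spread}
Let $2\le M\le n/2$ and $\Lambda\ge\log M$, and let $\tau$ be an integer. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa=2/M$ and $\tau\ge C\Lambda^2(\ell\rho(2M))^{3/2}M^{1/2}$;
\item[(b)] $\kappa=2/M$ and $\tau\ge C\ell\,\sn_\ell\,\rho(2M)^2\log M$;
\item[(c)] $\kappa=n^{-20}$ and $\tau\ge C\ell\,\sn_\ell\,D^2\log n$.
\end{enumerate}
The event that $\phi$ is calm up to step $\tau n$ and $\max\phi_{\tau n}>1/n+\kappa$ has probability at most $e^{-\Lambda}$ in case (a). It is empty in cases (b) and (c).
\end{pro}
\begin{proof}
Put $\psi_j=(\phi_j-1/M)_+$ in cases (a) and (b), so that the support of $\psi_j$ has measure at most $M$. Put $\psi_j=\phi_j-1/n$ in case (c). The norms of $\psi_j$ do not increase. At the end of a calm round, every nonzero value of $\phi$ is an average taken in that round over a set of measure at least one. Hence $\phi\le1$ after the first round. For the same reason, it suffices to reach $\|\psi\|_1\le\kappa/2$ or $\|\psi\|_2\le\kappa/2$ with one round to spare.

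\emph{Cases (b) and (c).} On $\cC_j$, the function $\psi_j$ is constant. In case (c) the constant is the average of $\psi_{j-1}$, and in case (b) it lies between zero and that average. Either way, $\|\psi_j-\psi_{j-1}\|_2^2\le\|\psi_{j-1}\|_2^2-\|\psi_j\|_2^2$. By Lemma~\ref{lem:round} and Cauchy--Schwarz, the value of $\cD_2(\psi)$ at the start of a calm round is at most $C\sn_\ell$ times the decrease of $\|\psi\|_2^2$ in the round. By Lemma~\ref{lem:iso}, the round multiplies $\|\psi\|_2^2$ by at most
\begin{equation}\label{eq:contraction}
1-\frac c{\sn_\ell\,\rho(2M)^2}\ \text{ in case (b)},\qquad 1-\frac c{\sn_\ell D^2}\ \text{ in case (c)}.
\end{equation}
Both claims follow.

\emph{Case (a).} Set $\psi_j=0$ from the first step at which $\phi$ is not calm. Consider an epoch of $J$ rounds, later than the first round, and condition on its past. Let $\mu$ and $\mu'$ be the values of $\|\psi\|_1$ at its beginning and end, and assume $\mu\ge1/M$.

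Call step $j$ \emph{active} if $\psi_j>0$ on $\cC_j$. In an active step, $\psi_j$ is obtained by applying $\Pi_j$ to $\psi_{j-1}$ and then lowering some values. In any other step values are only lowered. The lowerings have total $L^1$ norm at most $\mu$, and all the functions involved have support of measure at most $M$. For an active step, let $a_j$ be the average of $\psi_{j-1}$ on $\cC_j$, and let $\delta_j=\int_{\cC_j}|\psi_{j-1}-a_j|$. The sums below run over the active steps of the epoch.

In each round we have $\cD_1(\psi)\le C\int\var$ for the initial $\psi$. This is Lemma~\ref{lem:round} if the round is calm, and it holds otherwise because then $\var\ge\psi$. Lemma~\ref{lem:iso} now gives
\begin{equation}\label{eq:flux}
J\mu'\le C\rho(2M)\Big(\mu+\sum\delta_j\Big).
\end{equation}
We bound $\sum\delta_j$ by combining three estimates. Put $\eps=\mu/M\ge M^{-2}$.

First, consider $\Gamma(\psi)=\iint\min\{\psi(\alpha),\psi(\alpha')\}$, which lies in $[0,M\mu]$. Averaging does not decrease the contribution of the pairs with exactly one label in $\cC_j$, by concavity. It increases the contribution of $\cC_j\times\cC_j$ by
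$\frac12\iint_{\cC_j\times\cC_j}|\psi(\alpha)-\psi(\alpha')|\ge\frac12\nu(\cC_j)\delta_j$.
The lowerings decrease $\Gamma$ by at most $2M\mu$ in total. Therefore
\[
\sum\nu(\cC_j)\delta_j\le6M\mu.
\]

Second, consider $\int(\psi+\eps)\log(1+\psi/\eps)$. It is nonnegative, it is initially at most $C\mu\log M$, and lowering decreases it. Applying Pinsker's inequality to each averaging, we get
\[
\sum\frac{\delta_j^2}{\nu(\cC_j)(a_j+\eps)}\le C\mu\log M.
\]

Third, the possible cells of a step partition $\Omega$, and a cell $\cC$ is chosen with probability $\nu(\cC)/n$. Those on which $\phi_{j-1}$ has average above $1/M$ have total measure at most $M$. Therefore
\[
\E\sum(a_j+\eps)\le3\ell J(\mu+\eps M)=6\ell J\mu.
\]

The product of the three summands is $\delta_j^3$. H\"older's inequality thus gives $\E\sum\delta_j\le C\mu(M\ell J\log M)^{1/3}$. By~\eqref{eq:flux}, $\E\mu'\le\mu/e$ for $J=\lceil C\rho(2M)^{3/2}(M\ell\log M)^{1/2}\rceil$. After $\lceil\Lambda+\log M\rceil$ epochs, Markov's inequality gives $\Pr[\|\psi\|_1\ge1/M]\le e^{-\Lambda}$.
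\end{proof}

As in~\cite{BCSV}, a short memory property reduces all our theorems to polynomially many balls.

\begin{lem}[Short memory]\label{lem:memory}
Let $X^{(0)}=0$ and $m\ge n^8$. The law of the vector $X^{(m)}-m/n$ is within total variation distance $e^{-n}$ of a mixture of the laws of $X^{(m')}-m'/n$ with $n^8\le m'\le2n^8$.
\end{lem}
\begin{proof}
Start from a profile $h$ with $0\le h\le D$. With $\ell=2D$, all vertices are always calm. For $j\ge n^8$, \eqref{eq:contraction} gives $\|\phi_j-1/n\|_1\le e^{-2n}$. By Lemma~\ref{lem:extra}, allocating $j$ balls on $h\alpha$ and allocating $j+1$ balls on $h$ give laws within $e^{-2n}$ of each other.

A profile $h$ with minimum zero can be built from $0$, level by level, using $|h|=\sum_Vh\le n^2$ labels. So allocating $n^8$ balls on $h$ gives a law within $n^2e^{-2n}$ of that of $X^{(n^8+|h|)}$. Apply this to $X^{(m-n^8)}$ minus its minimum.
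\end{proof}

On doubling graphs, influence travels at polynomial speed through calm regions.

\begin{lem}[Locality]\label{lem:local}
Let $G$ be doubling and $W\ge(\ell+\tau)^{C_*}$, where $C_*$ is a large constant. Fix $x\in V$ and a time interval of length $\tau\ge1$. There is an event of probability at least $1-e^{-\sqrt W}$ on which the following holds for all processes, driven by the same labels, in which every vertex of $B_x^W$ is calm throughout the interval.
\begin{enumerate}
\item[(i)] If $\alpha\in\Omega_x$ and $\alpha'$ is born outside $B_x^W$, then $K_{i,j}(\alpha,\alpha')=K_{i,j}(\alpha',\alpha)=0$ for all steps $i\le j$ in the interval.
\item[(ii)] Two such processes that agree on $B_x^W$ at the beginning agree at $x$ throughout.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=\lfloor W/(16\ell)\rfloor$. A \emph{chain} is a sequence of $k$ balls of the interval, in increasing or decreasing order, whose birthplaces satisfy $d(x_{i-1},x_i)\le8\ell$, where $x_0=x$. A chain exists with probability at most $2(e\tau\beta(8\ell)/k)^k\le e^{-\sqrt W}$.

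A nonzero kernel in (i) requires a sequence of cells, each meeting the next, that links $\alpha$ to $\alpha'$. In the calm region the birthplaces in a cell are within $4\ell$ of each other, so we obtain a chain. For (ii), suppose that the loads at a calm vertex $z$ first differ at step $j$. Then ball $j$ was born within $2\ell$ of $z$, and the loads differed earlier within $2\ell+1$ of its birthplace. Tracing back from $x$ again gives a chain.
\end{proof}

We now turn kernel bounds into concentration. Averaging over time lets us control $\|\partial F\|_1$, even though many labels may land on the same vertex.

\begin{pro}[Concentration]\label{pro:conc}
Let $q\ge1$ be an integer and $A\ge1$. Let $F$ be a nondecreasing function of the loads in a set $U$, with values in an interval of length $Aq$ and with $\partial F\le b\le1$. Put $Z=\frac1{qn}\sum_{j=m+1}^{m+qn}F(X^{(j)})$.

For integers $1\le\tau\le m/n$, let $\kappa(\tau)\in(0,\infty]$. Let $\pi(\tau)$ be the probability that $K_{m-\tau n,j}(\alpha,\alpha')>1/n+\kappa(\tau)$ for some $j\in[m,m+qn)$ and some $\alpha,\alpha'$ with $w(X^{(j)},\alpha')\in U$. If
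$s\ge A^2\big((q+1)b+\sum_\tau\min\{\kappa(\tau),b\}\big)$, then for $z>0$,
\[
\Pr[|Z-\E Z|\ge z]\le2\exp\big(-c\min\{z^2/s,\,z/b\}\big)+\frac As\sum_\tau\pi(\tau).
\]
\end{pro}
\begin{proof}
Let $f_j=\partial F(X^{(j)})$. By~\eqref{eq:doob}, the Doob martingale of $Z$ is given by
\[
g_i=\frac1{qn}\sum_{j=\max\{m,i-1\}}^{m+qn-1}\E[K_{i-1,j}f_j\mid\cF_{i-1}]\in[0,b].
\]
Since $\|f_j\|_1=n\,\E[F(X^{(j+1)})-F(X^{(j)})\mid\cF_j]$, telescoping gives $\|g_i\|_1\le A$. The conditional variance of the $i$th increment is $s_i/n$, where $s_i=\|g_i\|_2^2-\|g_i\|_1^2/n\le Ab$.

Suppose that $\tau=\lfloor(m-i+1)/n\rfloor\ge1$. An upper bound on a column of $K_{m-\tau n,j}$ also holds for that column of $K_{i-1,j}$. Hence $g_i\le(1/n+\kappa(\tau))\|g_i\|_1+e_i$, where $e_i$ collects the terms in which the kernel bound fails. Failure at $j$ is $\cF_j$-measurable, so the same telescoping gives $\E\|e_i\|_1\le A\pi(\tau)$. It follows that $s_i\le A^2\kappa(\tau)+\|e_i\|_1$.

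Each $\tau$ arises from at most $n$ indices $i$, and at most $(q+1)n$ indices remain. By Markov's inequality, $\sum_is_i/n\le2s$ except with probability $\frac As\sum_\tau\pi(\tau)$. Lemma~\ref{lem:freedman} completes the proof.
\end{proof}

Suppose that $\tau$ and $\kappa(\tau)$ satisfy one of the conditions of Proposition~\ref{pro:spread}. In cases (b) and (c) put $\Lambda=\infty$. Suppose also that $\Pr[|X_y^{(j)}-j/n|>\ell-1]\le\eta$ for all $y$ and all $j\le m+qn$. Then
\begin{equation}\label{eq:piglobal}
\pi(\tau)\le n(\tau+1)\eta+ne^{-\Lambda}.
\end{equation}
Indeed, loads are monotone, so calmness follows from a deviation of at most $\ell-1$ at every $n$th step. By Lemma~\ref{lem:contract}(iii), a label $\alpha$ with landing vertex $z$ has the same density as a label born at $z$, once $z$ has received a ball. So one starting label per vertex suffices. Finally, $\max\phi_j$ does not increase with $j$.

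If $G$ is doubling and $U\subseteq B_o^\ell$ for some $o$, we also have
\begin{equation}\label{eq:pilocal}
\pi(\tau)\le W^C\big(\eta+e^{-\Lambda}+e^{-\sqrt W}\big),\qquad W=(\ell+\tau+q)^{C_*}.
\end{equation}
To see this, require calmness on $B_o^{5W}$ and the event of Lemma~\ref{lem:local} at each vertex of $B_o^{3W}$. Then only starting labels born in $B_o^{3W}$ have to be considered, and their densities are calm.

\section{Discrepancy}\label{sec:disc}

From now on $X^{(0)}=0$. Except in the proof of Theorem~\ref{thm:converse}, we assume $D\le\sqrt n/\log^pn$. Let $C\le\tau\le n^9$, and suppose that
\begin{equation}\label{eq:old}
\ell\,\sn_\ell\ \text{ is polylogarithmic and at most }\tau^{1/10}.
\end{equation}
Put $M=\min\{\tau^{5/4},\tau\sqrt Q\}$. If $M\le n/2$, then case (b) of Proposition~\ref{pro:spread} applies by~\eqref{eq:rho}. Otherwise $\tau>D^2\sqrt Q/2$, and case (c) applies. So under~\eqref{eq:old} we may use
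\begin{equation}\label{eq:kappa}
\kappa(\tau)=2\tau^{-5/4}+2/(\tau\sqrt Q),\qquad\Lambda=\infty.
\end{equation}

The next lemma improves a bound on the deviations by a constant factor. Put $C_0=1200\Delta$, and let $C_1$ be a large constant.

\begin{lem}\label{lem:improve}
Let $N=\beta(r)$ be at least a large constant and at most polylogarithmic. Let $8r\le\ell\le3C_0r$ and $m=tn\le n^{10}$. Let $\eta(k)$ be an upper bound for $\Pr[|X_y^{(j)}-j/n|>k]$, valid for all $j\le m+rn$, with $\sum_{k\ge\ell}\eta(k)\le1$. Then
\[
\Pr\big[X_x^{(m)}>t+4r\ \text{ or }\ X_x^{(m+rn)}<(t+r)-4r\big]\le e^{-N^{1/10}}+N\sum_{\tau\le t}\pi(\tau).
\]
For $\tau\le N^{C_1}$, the bounds~\eqref{eq:piglobal} and (if $G$ is doubling) \eqref{eq:pilocal} apply to $\pi(\tau)$ with parameters $\ell$, $q=r$ and $\Lambda=N^{1/100}$. For larger $\tau$ they apply with $\Lambda=\infty$, and $\ell$ may be replaced by any $\ell_\tau\ge\ell$ that satisfies~\eqref{eq:old}.
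\end{lem}
\begin{proof}
Let $F$ be the average over $B_x^r$ of the loads truncated to $[t-\ell,t+r+\ell]$. We use Proposition~\ref{pro:conc} with $q=r$, $b=1/N$ and $A\le C$.

Since $\beta$ is submultiplicative, $\ell$ itself satisfies~\eqref{eq:old} for $\tau>N^{C_1}$. In that range we use~\eqref{eq:kappa}, whose values sum to at most $1/N$.

For $N\le M\le N^{C_1+1}$, the bounds~\eqref{eq:rho} and $r\le CN^{1/3}$ give
\[
C\Lambda^2(\ell\rho(2M))^{3/2}M^{1/2}\le C\Lambda^2r^3N^{-1/2}M\le r^2N^{-1/8}M.
\]
For $\tau\le N^{C_1}$ we therefore use case (a) with $M=\tau N^{1/8}/r^2$ if this is at least $N$, and we take $\kappa(\tau)=\infty$ otherwise. In both cases $\min\{\kappa(\tau),b\}\le2r^2N^{-1/8}/\tau$.

Thus we can take $s=r^2N^{-1/9}$, and $|Z-\E Z|\le r$ outside an event of the stated probability. Truncation changes each mean by at most one, so $t-1\le\E Z\le t+r+1$. Finally, $F(X^{(m)})\le Z\le F(X^{(m+rn)})$, and $F$ is within $r$ of the truncated load of $x$.
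\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:general}}]
Let $r=\rho(\log^{500}n)$, so that $\Lambda\ge\log^5n$ in Lemma~\ref{lem:improve}, and put
\[
\ell_n=C_0r.
\]
Let $\eta^*(T)$ be the probability that the discrepancy exceeds $\ell_n$ at some step up to time $T$. By~\cite[Proposition~3.6]{BrSSS}, for $m\ge n$ and $k\ge300\Delta m/n$,
\[
\Pr[X_x^{(m)}\ge2k]\le4\exp\big(-\tfrac1{14}k\beta(k)\log(kn/m)\big)+e^{-m/4}.
\]
Hence $\eta^*(2r)\le e^{-\Lambda}$.

At time $T$, compare $X$ with a process started afresh from a constant profile. By Lemma~\ref{lem:contract}(ii), the discrepancy is at most $2\ell_n$ up to time $2T$, except with probability $2\eta^*(T)$. It is always less than $n$. So, as long as $2n\eta^*(T)\le1$ and $T\le n^8$, we may apply Lemma~\ref{lem:improve} with $\ell=2\ell_n+1$ to all $x$ and all $m\le(2T-r)n$. Before time $r$ no load is more than $r$ below the average. With~\eqref{eq:piglobal}, we obtain
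\[
\eta^*(2T-r)\le n^C\big(\eta^*(T)+e^{-\Lambda}\big).
\]
After $O(\log n)$ iterations this gives
\begin{equation}\label{eq:global}
\eta^*(n^8)\le n^{O(\log n)}e^{-\Lambda}\le e^{-\log^4n}.
\end{equation}
Lemma~\ref{lem:memory} covers all larger $m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:single}}]
Let $\eta(k)=\sup_m\Pr[|X_v^{(m)}-m/n|>k]$. We show that $\eta(k)\le\exp(-\log^3k)$ by downward induction on $k$. For $k\ge\ell_n$ this follows from Theorem~\ref{thm:general} and $\eta(n)=0$.

Let $k<\ell_n$ be large. Apply Lemma~\ref{lem:improve} with
\[
r=\lfloor k/4\rfloor,\qquad\ell=2k+1,\qquad\ell_\tau=\max\big\{\ell,\min\{\lfloor\tau^\eps\rfloor,\ell_n+1\}\big\}.
\]
Here $\eps>0$ is a constant small enough for~\eqref{eq:old}, which exists because $G$ is doubling. We bound $\pi(\tau)$ by~\eqref{eq:pilocal} and the induction hypothesis. Let $C'$ be a large constant. For $\tau\le k^{C'}$ we get $\pi(\tau)\le k^C\exp(-\log^3(2k))$. For larger $\tau$ we get
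\[
\pi(\tau)\le\tau^C\big(\exp(-\log^3(\tau^\eps-2))+e^{-\log^4n}\big)\le\tau^{-2}\exp(-\log^3(2k)).
\]
Together with Lemma~\ref{lem:memory}, this gives $\eta(k)\le k^C\exp(-\log^3(2k))$. Since $\log^3(2k)-\log^3k\ge\log^2k$, the induction continues as long as $k$ exceeds a constant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:converse}}]
Fix $o\in V$, and let $f$ be $d(o,\cdot)$ minus its average. We regard $f$ also as a function on $\Omega$ through the birthplace. As $D^2\ge n$, Lemma~\ref{lem:growth} gives $\beta(\lfloor D/4\rfloor)\ge cn$. Hence $\|f\|_2^2\ge cnD^2$.

Let $m=Tn$ with $T=\lceil C\ell^2n\rceil$. By the Berry--Esseen theorem, $|\sum_{i\le m}f(\omega_i)|\ge2c_0D\sqrt m$ with probability at least $1/2$, for a constant $c_0>0$. Let $\mathcal G$ be the event that the discrepancy is at most $\ell$ up to step $m$. On $\mathcal G$ we have $|\sum_yf(y)X_y^{(m)}|\le\ell Dn\le c_0D\sqrt m$. So
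\[
Z=\sum_yf(y)X_y^{(m)}-\sum_{i\le m}f(\omega_i)
\]
has mean zero and satisfies $\Pr[|Z|\ge c_0D\sqrt m]\ge\frac12-\Pr[\mathcal G^c]$.

Let $f'=f(w(X^{(m-1)},\cdot))$. By~\eqref{eq:doob}, $\Var Z\le\frac1n\sum_i\E\|K_{i-1,m-1}f'-f\|_2^2$. Each $\Pi_j$ is an orthogonal projection, so $\|\Pi_jg-f\|_2^2\le\|g-f\|_2^2+\|\Pi_jf-f\|_2^2$ for every $g$. On $\mathcal G$ we have $\|f'-f\|_2^2\le4\ell^2n$ and $\|\Pi_jf-f\|_2^2\le4\ell^2\beta(2\ell)$. Therefore
\[
\Var Z\le m\big(8\ell^2\beta(2\ell)T+4D^2\Pr[\mathcal G^c]\big).
\]
If $\ell^4\beta(2\ell)n/D^2$ and $\Pr[\mathcal G^c]$ are both small, this contradicts Chebyshev's inequality.
\end{proof}

\section{Maximum load}\label{sec:max}

In this section $G$ is as in Theorem~\ref{thm:main}. We write $S_jh=h\omega_1\cdots\omega_j$, and $S=S_{Tn}$ for an integer $T\ge1$. Theorem~\ref{thm:single} says that $\Pr[|S_j0(y)-j/n|>k]$ is negligible in $k$. Since $\beta$ grows polynomially, such bounds can be summed over all vertices at distance $k$, and then over $k$. We do this without further comment. Let $R$ be an integer with $R_3\le R\le\ell_n$. Note that every polylogarithmic quantity is $R^{O(1)}$.

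\subsection{A drift inequality}

We first show that a process started from a profile of height $R$ fluctuates by much less than $R$.

\begin{lem}\label{lem:rough}
There is a constant $\sigma>0$ with the following property. If $0\le v\le R$ is a profile and $T$ is polylogarithmic, then $\Pr[|Sv(y)-\E Sv(y)|>R^{1-\sigma}]$ is negligible in $R$.
\end{lem}
\begin{proof}
Let $r=\lceil R^{1-2\sigma}\rceil$ and $q=\lceil R^{0.9}\rceil$. Let $F$ be the average over $B_y^r$ of the loads truncated to $[T-4R,T+4R]$. We apply Proposition~\ref{pro:conc} to the process $S_jv$, with $A=8R^{0.1}$.

Use case (a) of Proposition~\ref{pro:spread} with $\ell=2R+1$ and $\Lambda=R^{0.01}$. By~\eqref{eq:rho}, this allows $\min\{\kappa(\tau),b\}\le CR^{1.52}/\tau$, so we can take $s=R^{1.73}$. Since $S_j0\le S_jv\le S_j0+R$, the bound~\eqref{eq:pilocal} is negligible in $R$. So, up to negligible probability, the averages of $F$ over the $q$ time units before $T$ and after $T$ are within $q$ of their means. The value $F(Sv)$ lies between these two averages. If $T<q$, use $F(v)$ in place of the first.

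A label born at distance $k\ge5R$ from $y$ can land in $B_y^r$ only if the load of its birthplace exceeds that of $y$ by $k/2$. This has probability negligible in $k$. So $\E F$ grows by at most $(\beta(5R)+1)/\beta(r)\le CR^{2\sigma d_0}$ per unit of time. For small $\sigma$, the two means therefore differ by at most $R^{0.95}\le R^{1-2\sigma}$. Finally, $F$ is within $r$ of the truncated load of $y$, and the truncation has a negligible effect.
\end{proof}

Next we show that a thin layer of extra balls on a set $A$ blurs over a distance of nearly $\sqrt T$. To define the layer, draw $n$ additional labels. Let $Z_A$ be the profile obtained from $0$ by allocating those of them that are born in $A$. Put $\zeta_A=SZ_A-S0$. Then $0\le\zeta_A\le\zeta_V$, and $\E\zeta_V(y)^2\le C$ by Theorem~\ref{thm:single}. We write $\partial A$ for the set of edges leaving $A$.

\begin{lem}\label{lem:blur}
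Fix $\eps>0$, on which $c$ and $C$ may depend. Let $|A|\le M\le n/8$, and put $\vartheta=T^{-\eps}\min\{1,\sqrt T/\rho(8M)\}$. For every $P\subseteq V$,
\[
\E\sum_{y\notin P}\zeta_A(y)\ge c\,\vartheta|A|+\tfrac12(|A|-|P|)-C(|\partial A|+|\partial P|).
\]
\end{lem}
\begin{proof}
Add the $n$ additional labels one at a time and apply Lemma~\ref{lem:extra} to each. The left side becomes an average of $n$ terms of the form $\E\int\phi_{Tn}\one\{w(Sh,\cdot)\notin P\}$. Here $0\le h\le Z_V$, the function $\phi_0$ is the indicator of the labels born in $A$, and $\phi_j=\Pi_j\phi_{j-1}$ for the process $S_jh$. That process lies between $S_j0$ and $S_jZ_V$, so its deviations have negligible tails. We bound one such term.

A search that enters $P$ from outside crosses an edge of $\partial P$. If it starts at distance $k$ from that edge, this forces a load difference of $k$. So the labels that are born outside $P$ and land in $P$ have expected measure at most $C|\partial P|$.

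Let $\phi=\phi_{Tn}$, and let $\Omega_P$ be the set of labels born in $P$. The integrals $\int_{\Omega\setminus\Omega_P}\phi$ and $\int_{\Omega_P}(1-\phi)$ have difference $|A|-|P|$. Their sum is at least
\[
I=\int\phi(1-\phi)=\|\phi_0\|_2^2-\|\phi_{Tn}\|_2^2=\sum_j\|\phi_j-\phi_{j-1}\|_2^2.
\]
It thus suffices to prove that $\E I\ge c\vartheta|A|-C|\partial A|$. For bounded $T$ this follows from Lemma~\ref{lem:iso} applied to $\phi_0$, so let $T$ be large.

Take $\ell=\lceil T^{\eps'}\rceil$ with $\eps'>0$ small. Call an edge \emph{calm} if both its ends are calm at all steps. Call it \emph{bad} if it is not calm and some $\phi_j$ is nonconstant on the labels born at its ends. The probability that an edge is not calm is negligible in $T$. Now consider an edge at distance $k\ge T^{2C_*}$ from $\partial A$. Apply Lemma~\ref{lem:local}(i) at both its ends, with $W=k-1$ and calmness parameter $\lfloor k^{1/(2C_*)}\rfloor$. It shows that the edge is bad with probability negligible in $k$. So the number $\mathsf b$ of bad edges satisfies $\E\mathsf b\le|\partial A|/T$.

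Suppose that $I\le|A|/10$. Consider the function $\phi_j$ at the start of one of the first $J=\lfloor T/(3\ell)\rfloor$ rounds. Since $\int\phi_j(1-\phi_j)\le I$, the function $\psi=\min\{(\phi_j-\frac14)_+,\frac12\}$ has $\|\psi\|_1\ge0.3|A|$. Its support has measure at most $4M$. If $\psi$ differs at two labels, then either $\phi_j$ differs there by at least $\frac12$, or one of them lies in $\{\frac14\le\phi_j\le\frac34\}$. The latter set has measure at most $6I$. Lemma~\ref{lem:iso} and Cauchy--Schwarz give
\[
\frac{c|A|}{\rho(8M)}\le\cD_1(\psi)\le\mathsf b+2\cD'+C\sqrt{I\cD'},
\]
where $\cD'$ is the sum of $\cD_2^{xy}(\phi_j)$ over the calm edges. By Lemma~\ref{lem:round}, the values of $\cD'$ for the $J$ rounds sum to at most $C\sn_\ell I$. Averaging over the rounds, we get $c|A|/\rho(8M)\le\mathsf b+C\sn_\ell I/\sqrt J$. For small $\eps'$ we conclude that $I\ge c\vartheta|A|-\sqrt T\,\mathsf b$. This also holds when $I>|A|/10$, and taking expectations finishes the proof.
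\end{proof}

Call a profile $v$ \emph{admissible} if $0\le v\le R$ and $v$ has at most $M$ nonzero entries. We now place a layer on every level set of $v$. Each layer blurs, whereas $Sv$ stays close to its mean. These two facts are compatible only if much of the mass of $v$ drops to lower levels.

\begin{pro}[Drift]\label{pro:drift}
Let $M\ge1$ and $T$ be polylogarithmic, let $v$ be admissible, and let $a\in[R^{1-\sigma/2},R]$ be an integer. Put
\[
H=\{y:\E Sv(y)\ge T+a/4\},\qquad M'=MR/a,\qquad\chi=\min\{T^{1/5},R^{1-\sigma}\}.
\]
Then $|H|\le4M'$ and, with $\vartheta$ as in Lemma~\ref{lem:blur},
\[
\E\sum_{y\in H}(Sv(y)-T-a)_+^2\le\sum_V(v-a)_+^2-c\,\vartheta\sum_V(v-a)_++C\chi M'.
\]
\end{pro}
\begin{proof}
Put $u=Sv-S0\in[0,R]$. Then $\E u=\E Sv-T$ changes by at most one across an edge. Also $\sum_Vu=\sum_Vv\le MR$, which gives $|H|\le4M'$.

\emph{Step 1: fluctuations.} Writing $\sd$ for the standard deviation, we claim that
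\begin{equation}\label{eq:sd}
\sum_{y\in H}\big(1+\sd u(y)\big)\le C\chi M'.
\end{equation}
Since $\sd S0(y)\le C$, we may replace $u$ by $Sv$. If $\chi=R^{1-\sigma}$, the claim follows from Lemma~\ref{lem:rough}. Otherwise let $r=\lceil T^{1/5}\rceil=o(a)$. The load of $y$ is within $r$ of the average load on $B_y^r$. Applying~\eqref{eq:var} to these averages, we get
\[
\sum_{y\in H}\Var Sv(y)\le2r^2|H|+\frac{2T}{\beta(r)}\,\E\,\nu\{\alpha:d(w(S_{Tn-1}v,\alpha),H)\le r\}.
\]
At most $8M'$ birthplaces $x$ have $\E u(x)\ge a/8$. Let $x$ be any other birthplace, and let $d(z,H)\le r$, so that $\E u(z)\ge a/5$. A search from $x$ can end at $z$ only if $Sv(x)\ge Sv(z)+d(x,z)-1$. This has probability negligible in $R+d(x,z)$: use Lemma~\ref{lem:rough} if $d(x,z)\le4R$, and Theorem~\ref{thm:single} otherwise. So the expectation above is at most $8M'+1$. As $\beta(r)\ge cr^3$, the variances sum to at most $Cr^2M'$. Cauchy--Schwarz gives~\eqref{eq:sd}.

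\emph{Step 2: mass drops.} By Lemma~\ref{lem:contract}(ii),
\[
d_k=\sum_V(v-k)_+-\E\sum_V(u-k)_+\ge0.
\]
For integers $a\le k\le R$, put $v_k=(v-k)_+$, $A_k=\{v>k\}$ and $P_k=\{\E u>k\}\subseteq H$. Write
\[
\zeta_{A_k}-(u-k)_+=\big[SZ_{A_k}-Sv_k\big]+\big[Sv_k-S0-(u-k)_+\big].
\]
The second bracket is nonnegative by monotonicity, and its sum over $V$ has mean $d_k$. The positive part of the first bracket has sum at most $\sum_V(Z_{A_k}-v_k)_+$, whose mean we call $e_k$. Hence
\begin{equation}\label{eq:level}
\E\sum_{y\notin P_k}\zeta_{A_k}(y)\le d_k+e_k+\sum_{y\notin P_k}\E\big[\zeta_V(y)\one\{u(y)>k\}\big].
\end{equation}
We sum this over $k$, starting with the two error terms.

By Lemma~\ref{lem:contract}(i), a ball of $Z_{A_k}$ born at $x$ can increase $\sum_V(Z_{A_k}-v_k)_+$ only if $x$ already has load at least $v_k(x)$. So $e_k\le\sum_{x\in A_k}\Pr[Z_V(x)\ge v(x)-k]$. Since $\E Z_V(x)=1$, we get $\sum_ke_k\le M$.

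In the last term of~\eqref{eq:level}, a vertex $y\in H$ contributes in total at most $\E[\zeta_V(y)(1+|u(y)-\E u(y)|)]\le C(1+\sd u(y))$. A vertex $y\notin H$ contributes at most $CR\,\Pr[u(y)>a]^{1/2}$. This is negligible in $R$ by Lemma~\ref{lem:rough}. If $y$ is at distance $j\ge R^C$ from the support of $v$, it is negligible in $j$, by Lemma~\ref{lem:local}(ii) with $W=j-1$ and $\ell=\lfloor j^{1/(2C_*)}\rfloor$. By~\eqref{eq:sd}, all these contributions sum to at most $C\chi M'$.

We bound the left side of~\eqref{eq:level} by Lemma~\ref{lem:blur}. We have $\sum_k|A_k|=\sum_V(v-a)_+$, and
\[
\sum_k|P_k|\le\sum_V(\E u-a)_++|H|\le\sum_V(v-a)_++4M'.
\]
Each edge lies in at most one $\partial A_k$ and at most one $\partial P_k$. So these boundaries have total size at most $\Delta(M+|H|)$. Altogether,
\begin{equation}\label{eq:drop}
\sum_{k\ge a}d_k\ge c\,\vartheta\sum_V(v-a)_+-C\chi M'.
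\end{equation}

\emph{Step 3: the potential.} For integers $z$ we have $(z-a)_+^2=(z-a)_++2\sum_{k>a}(z-k)_+$. Hence $\E\sum_V(u-a)_+^2\le\sum_V(v-a)_+^2-\sum_{k\ge a}d_k$. The variable $\xi=S0(y)-T$ has mean zero and bounded variance, so
\[
\E(Sv(y)-T-a)_+^2\le\E\big((u(y)-a)_++\xi\big)^2\le\E(u(y)-a)_+^2+C(1+\sd u(y)).
\]
Sum over $y\in H$, and use~\eqref{eq:sd} and~\eqref{eq:drop}.
\end{proof}

\subsection{The upper bound at large times}

\begin{pro}\label{pro:upper}
With probability at least $1-n^{-2}$, we have $X_{\max}^{(tn)}\le t+CR_3$ for all integers $0\le t\le3n^7$.
\end{pro}
\begin{proof}
All times in this proof are integers. We define an event on which a bound $R$ on the excess, valid at all these times, implies the bound $R/2$.

\emph{Step 1: high vertices are sparse.} Call $y$ \emph{high} at time $t$ if $X_y^{(tn)}>t+R_3$. Let $\tau_0\ge\log^{16}n$ be a polylogarithmic integer such that $\ell=\ell_n+1$ satisfies~\eqref{eq:old} for all $\tau\ge\tau_0$. Put $M_*=\tau_0^2$. We claim that a ball $U$ of any polylogarithmic radius contains more than $M_*$ high vertices at time $t$ with probability $n^{-\omega(1)}$.

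Apply Proposition~\ref{pro:conc} with $m=tn$, $q=A=1$ and
\[
F(h)=\min\big\{1,\ |\{y\in U:h(y)>t+R_3\}|/M_*\big\}.
\]
By Theorem~\ref{thm:single}, $\E Z=o(1)$. Use~\eqref{eq:kappa} for $\tau\ge\tau_0$, and $\kappa(\tau)=\infty$ for smaller $\tau$. Then we can take $s=\log^{-3}n$. The terms $\pi(\tau)$ are $n^{-\omega(1)}$ by~\eqref{eq:piglobal} and~\eqref{eq:global}. If there are more than $M_*$ high vertices, then $Z=1$. The claim follows.

\emph{Step 2: parameters.} Fix a constant $0<\delta\le1/500$ with $M_*^{10\delta}\le R_3^\sigma$. Then fix a large constant $\lambda_*$, and then a large constant $C_2$. Let $C_2R_3\le R\le\ell_n$, and let $M=\lambda\log n\le M_*$ with $\lambda\ge\lambda_*$. Put
\[
a=\lceil R\lambda^{-\delta}\rceil,\qquad T=\big\lfloor\min\{\lambda^{6/5},R^2\lambda^{2/3}\}\big\rfloor,\qquad\gamma=c\,\lambda^{-1/3-2\delta}\sqrt T/R^2.
\]
By~\eqref{eq:rho}, $\rho(8M)\le R\lambda^{1/3}$. Also $\sum_V(v-a)_+\ge\sum_V(v-a)_+^2/R$ for admissible $v$. So, with $\eps=\delta$, the gain in Proposition~\ref{pro:drift} is at least $\gamma\sum_V(v-a)_+^2$.

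The ratio $\chi/\sqrt T$ is at most $C\lambda^{-0.36}$ or $CR^{-\sigma}\lambda^{-1/3}$, according to which term defines $T$. Both are at most $C\lambda^{-1/3-10\delta}$. Hence
\begin{equation}\label{eq:floor}
\chi M'\le C\lambda^{-5\delta}\,\gamma a^2M.
\end{equation}

For a ball $U$ of polylogarithmic radius, define
\[
\Phi(z)=\min\{z_+,R\}^2+\min\{2^z,1\},\qquad
F(h)=\min\Big\{R^2M,\ \sum_{y\in V}\Phi\big(h(y)-T-a-d(y,U)\big)\Big\}.
\]
Let $v$ be admissible and $y\notin H$. By Lemma~\ref{lem:rough} and Theorem~\ref{thm:single}, the probability that $Sv(y)-T>(a+d(y,U))/2$ is negligible in $R+d(y,U)$. So the vertices outside $H$ contribute at most one to $\E F(Sv)$. By Proposition~\ref{pro:drift} and~\eqref{eq:floor}, for large $\lambda_*$,
\begin{equation}\label{eq:mean}
\E F(Sv)\le(1-\gamma)\sum_V(v-a)_+^2+\gamma a^2M/8.
\end{equation}

For integers $z$ we have $(\Phi(z+1)-\Phi(z))^2\le5\Phi(z)$. By Lemma~\ref{lem:contract}(i), the argument of $\Phi$ at the landing vertex of a label is at most its argument at the birthplace. Also $\partial F(h)=0$ if $F(h)=R^2M$. Hence $\|\partial F\|_2^2\le5R^2M$ and $0\le\partial F\le2R$. By~\eqref{eq:mgf},
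\begin{equation}\label{eq:noise}
\E\exp\big(\theta(F(Sv)-\E F(Sv))\big)\le\exp(5\theta^2TR^2M)\qquad(0\le\theta\le1/(2R)).
\end{equation}
For $v=0$, both~\eqref{eq:mean} and~\eqref{eq:noise} remain true if $S$ and $F$ are defined with a smaller time in place of $T$.

\emph{Step 3: the good event.} For each $R$ we use \emph{stages} $M=M_*,M_*/2,\dots$, for as long as $M\ge\lambda_*\log n$. Each stage has a \emph{level} $k$. The first level is $R_3$, and the level increases by $2a$ after each stage. After the last stage it is at most
\begin{equation}\label{eq:total}
R_3+CR\lambda_*^{-\delta}+O(\log\log n)\le R/4.
\end{equation}
Fix a polylogarithmic integer $W\ge(2\ell_n+M_*^2)^{C_*}$. Put $T_*=\ell_n^2M_*^2$ and $L=(M_*(T_*+1)+2)W$. Given $R$, a stage and a ball $U$ of radius at most $L$, define
\[
v_t=(X^{(tn)}-t-k)_+\one_U,\qquad\cV_t=\sum_V(v_t-a)_+^2.
\]
For $t\ge T$, let $S$ allocate the balls between times $t-T$ and $t$. If $v_{t-T}$ is an admissible profile, let $\Xi_t$ be $F(Sv_{t-T})$ minus its conditional mean at time $t-T$. Otherwise let $\Xi_t=0$. For $0\le t<T$, define $\Xi_t$ in the same way from $v=0$ and the first $t$ units of time. For $t<0$, put $v_t=0$ and $\Xi_t=0$.

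Let $i_0=\lceil\gamma^{-1}\log(8\lambda)\rceil$. By~\eqref{eq:noise} and the exponential Markov inequality,
\begin{equation}\label{eq:sum}
\sum_{0\le i<i_0}(1-\gamma)^i\,\Xi_{t-iT}\le a^2M/8
\end{equation}
fails with probability at most
\[
\exp\Big(-c\min\Big\{\frac{\gamma a^4M}{TR^2},\frac{a^2M}R\Big\}\Big)\le\exp\big(-c\,\lambda^{1-1/3-3/5-6\delta}\log n\big)\le n^{-20}.
\]
There are at most $n^{11}$ choices of $R$, stage, $U$ and $t$. So with probability at least $1-n^{-2}$ all of the following hold, for all times up to $3n^7$.
\begin{itemize}
\item Inequality~\eqref{eq:sum} holds for every choice.
\item Every ball of radius $L$ contains at most $M_*$ high vertices.
\item The process started afresh from $0$ at any time has discrepancy at most $\ell_n$ for the next $n^8$ units of time (by~\eqref{eq:global}).
\item The event of Lemma~\ref{lem:local}, with $\ell=2\ell_n$, holds for every vertex and every interval of length at most $M_*^2$.
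\end{itemize}

\emph{Step 4: halving the excess.} We work on this event. Suppose that $X_{\max}^{(tn)}\le t+R$ for all $t\le3n^7$, where $C_2R_3\le R\le\ell_n$. Fix a vertex $o$ and a time $t_1$. At most $M_*(T_*+1)$ vertices of $B_o^L$ are ever high during $[t_1-T_*,t_1]$. So there is an $i\ge1$ such that the annulus $B_o^{(i+1)W}\setminus B_o^{iW}$ lies in $B_o^L$ and contains none of them. Let $U=B_o^{iW}$.

Consider a stage. Suppose that $v_t$ has at most $M$ nonzero entries for all $t\in[t_0,t_1]$, where $t_0\ge t_1-T_*$. For the first stage this holds with $t_0=t_1-T_*$. For such $t\ge0$, the profile $v_t'=(X^{(tn)}-t-k)_+$ vanishes on the annulus. Hence $v_t$ is an admissible profile, and it agrees with $v_t'$ within distance $W$ of $U$. The processes started from $v_t$ and $v_t'$ are calm everywhere for $\ell=2\ell_n$. By monotonicity and Lemma~\ref{lem:local}(ii),
\[
X^{(tn)}-t-k\le Sv_{t-T}'-T=Sv_{t-T}-T\quad\text{on }U\qquad(\max\{t_0,0\}+T\le t\le t_1).
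\]
So $\cV_t\le F(Sv_{t-T})$, and~\eqref{eq:mean} gives
\[
\cV_t\le(1-\gamma)\cV_{t-T}+\gamma a^2M/8+\Xi_t\qquad(t_0+T\le t\le t_1).
\]
For $t<T$ this holds by the remark after~\eqref{eq:noise} and our conventions.

Iterate this $i_0$ times, and use~\eqref{eq:sum} and $(1-\gamma)^{i_0}R^2M\le a^2M/8$. We get $\cV_t\le a^2M/2$ for $t\in[t_0+i_0T,t_1]$. At these times, at most $M/2$ vertices of $U$ have load above $t+k+2a$. This is the hypothesis for the next stage. Since $i_0T\le\ell_n^2M_*$, all the stages fit into the interval of length $T_*$.

By~\eqref{eq:total}, at most $\lambda_*\log n$ vertices of $U$ have load above $t_1+R/4$ at time $t_1$. If $o$ had load above $t_1+R/2$, then all of $B_o^{\lfloor R/4\rfloor}\subseteq U$ would have load above $t_1+R/4$. For large $C_2$, this ball has more than $\lambda_*\log n$ vertices by Lemma~\ref{lem:growth}. So the load of $o$ is at most $t_1+R/2$.

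As $o$ and $t_1$ were arbitrary, $R$ may be replaced by $\lfloor R/2\rfloor$. Start from $R=\ell_n$ and repeat until $R<C_2R_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $t=m/n$.

\begin{proof}[{\bf Upper bound}]
Let $r=\sR(t)$. If $t>r^2$, then $\beta(r)\ge\frac12\log n$, and so $R_3\le Cr$. The claim then follows from Proposition~\ref{pro:upper}, the monotonicity of the loads in $m$, and Lemma~\ref{lem:memory}.

Now let $t\le r^2$, and put $\theta=\log(1+r/t)\ge1/(2r)$. Fix $x$, and let $Y=\sum_y(X_y^{(m)}-d(x,y)-t-r)_+$. In the 1-choice process, $\E\exp(\theta(\overline X_y^{(m)}-t-r))\le e^{r-\theta(t+r)}\le1$. Lemmas~\ref{lem:major} and~\ref{lem:onechoice} and doubling give
\[
\E e^{\theta Y}\le\prod_y\big(1+e^{-\theta d(x,y)}\big)\le e^{C\beta(r)}.
\]
If $X_x^{(m)}\ge t+(k+3)r$, then $Y\ge kr\beta(r)$. Since $\theta r\ge\frac12$, we have $\theta r\beta(r)\ge\frac13\log n$. So for a large constant $k$ this event has probability at most $n^{-2}$. Take a union bound over $x$.
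\end{proof}

\begin{proof}[{\bf Lower bound}]
Let $r=\lfloor\eps\sR(t)\rfloor$ for a small constant $\eps$, and note that $r\to\infty$. Let $\tau=\min\{t,r^2\}$. Call $x$ \emph{flat} if
\[
X_y^{(m-\tau n)}\ge t-\tau-r-d(x,y)/2\quad\text{for all }y.
\]
By Theorem~\ref{thm:single}, at least half of the vertices are flat with probability $1-o(1)$. Condition on a profile $X^{(m-\tau n)}$ for which this holds, and let $x$ be flat. By Lemma~\ref{lem:major}, the sum $\sum_y(t+3r-X_y^{(m)}-d(x,y))_+$ is stochastically dominated by
\[
Y=\sum_y\big(\tau+4r-d(x,y)/2-N_y\big)_+,\qquad N=\overline X^{(\tau n)}.
\]
If the first sum is less than $r\beta(r)$, then some vertex of $B_x^r$ has load above $t+r$.

To bound $\Pr[Y<r\beta(r)]$ from below, we may replace the $N_y$ by independent Poisson variables of mean $\tau-\frac12$, at a cost of $e^{-cn/\tau}$. Let $k\ge20$. As $\tau\le r^2$, a term with $d(x,y)>kr$ has mean at most $Cre^{-d(x,y)/(4r)}$. By doubling, we can fix a constant $k$ so that these terms sum to less than $r\beta(r)$ with probability at least $\frac12$. By Lemma~\ref{lem:onechoice}, all the other terms vanish with probability at least
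\[
\exp\big(-C\beta(kr)(1+r\log(1+r/t))\big)\ge\exp\big(-C(k\eps)^3\log n\big).
\]
Here we used Lemma~\ref{lem:growth} and the minimality of $\sR(t)$. So, for small $\eps$, the ball $B_x^r$ contains a vertex of load above $t+r$ with probability at least $n^{-1/10}$.

We finish as in~\cite[Theorem~4.1]{BrSSS}. The number of vertices with load above $t+r$ has conditional mean at least $n^{9/10}/(2\beta(r))\ge n^{4/5}$. By Lemma~\ref{lem:contract}(ii), it changes by at most one when one of the last $\tau n$ labels is changed. By Lemma~\ref{lem:mcd}, it is positive with probability $1-o(1)$.
\end{proof}

\section{Remarks and open questions}

\subsection*{The three regimes}

The lower bound explains the form of $\sR(t)$. Loads differ by at most one across an edge, so a peak of height $r$ needs about $r$ surplus balls on each of about $\beta(r)$ vertices. Only balls from the last $\min\{t,r^2\}$ units of time are used to build it. The logarithmic cost per vertex has order $r\log(1+r/t)$ in the Poisson range $t\le r$. It has order $r^2/t$ in the Gaussian range $r\le t\le r^2$, and it is constant afterwards. The highest peak is the one whose total cost is about $\log n$.

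\subsection*{Low dimensions}

Our upper bounds do not cover the cycle or the two-dimensional torus. On the cycle, Theorem~\ref{thm:converse} shows that the discrepancy reaches $\Omega(n^{1/5})$, and we do not expect this exponent to be sharp. The two-dimensional torus has $D=\Theta(\sqrt n)$, so it lies in the window between Theorems~\ref{thm:general} and~\ref{thm:converse}.

\subsection*{Open questions}
\begin{enumerate}
\item For large $m$, is the excess of order $\sqrt n$ on the cycle and of order $\log n$ on the two-dimensional torus?
\item Does Theorem~\ref{thm:main} hold without the doubling assumption?
\item On the graphs of Theorem~\ref{thm:main}, is the minimum load $m/n-\Theta(R_3)$ for large $m$?
\item Without transitivity the expected loads need not be equal. Which regular graphs of bounded degree have polylogarithmic discrepancy for all $m$?
\end{enumerate}

\appendix
\section{Standard technical results}

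\begin{lem}[{\cite{Fr}}]\label{lem:freedman}
Let $(Z_i)_{i\le m}$ be a martingale whose increments are at most $b$ in absolute value. Let $\langle Z\rangle$ be the sum of their conditional variances. For $z,s>0$,
\[
\Pr\big[|Z_m-Z_0|\ge z\text{ and }\langle Z\rangle\le s\big]\le2\exp\Big(-\frac{z^2}{2(s+bz)}\Big).
\]
\end{lem}

\begin{lem}[{\cite{McD}}]\label{lem:mcd}
Let $Z$ be a function of $m$ independent random variables that changes by at most one when one of them is changed. Then $\Pr[|Z-\E Z|\ge z]\le2e^{-2z^2/m}$.
\end{lem}

The first part of the last lemma is the negative association of the 1-choice loads~\cite{DR}. The second follows from Stirling's formula.

\begin{lem}\label{lem:onechoice}
For nonnegative nondecreasing functions $f_y$,
\[
\E\prod_yf_y\big(\overline X_y^{(m)}\big)\le\prod_y\E f_y\big(\overline X_y^{(m)}\big).
\]
If $N$ is Poisson with mean $\tau-\frac12$ and $1\le\tau\le r^2$, then
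\[
\Pr[N\ge\tau+4r]\ge\exp\big(-C(1+r\log(1+r/\tau))\big).
\]
\end{lem}

\end{document}
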